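\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fib}{\mathsf f}
\newcommand{\Mb}{\overline M}
\newcommand{\tF}{\widetilde F}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ft}{\mathrm{ft}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\w}{\mathrm{w}}

\begin{document}

\title[]{Optimal denominators for Weyl invariant $E_8$ holomorphic Jacobi forms and $E$-strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2021 Sun and Wang proved that a Weyl invariant $E_8$ weak Jacobi form of index $t$ becomes a polynomial in $E_4$, $E_6$ and Sakai's nine forms after multiplication by $E_4^{[t/5]}\Delta^{[5t/6]}$. We bound the power of $\Delta$ needed for an individual form by a linear function on its Fourier support. For holomorphic Jacobi forms this halves the exponent to $[5t/12]$, and we find the exact common denominator in every index and every even weight $k\geq 10$. For the refined free energies of $t$ $E$-strings, defined by refined Gromov--Witten invariants, we prove that $\Delta$ is not needed at all and that the exact common denominator is $E_4^{[t/5]}$. This establishes the modular ansatz for these free energies in all genera and for any number of strings.
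\end{abstract}

\maketitle

\section{Introduction}
In 1992 Wirthm\"uller \cite{Wir92} determined the Weyl invariant weak Jacobi forms of all irreducible root systems except $E_8$. In the remaining case one usually computes with nine holomorphic Jacobi forms $A_1,\dots,A_5$, $B_2,B_3,B_4,B_6$ found by Sakai \cite{Sak17}. The subscript is the index, the $A_i$ have weight $4$, and the $B_j$ have weight $6$. Wang \cite{Wan21} showed that they are algebraically independent over $M_*=\CC[E_4,E_6]$ and that every $W(E_8)$-invariant weak Jacobi form is a polynomial in them with meromorphic modular coefficients. To use this as an ansatz one has to know the denominators. Let
$$
\cR=M_*[A_1,A_2,B_2,A_3,B_3,A_4,B_4,A_5,B_6].
$$
Del Zotto et al.\ \cite{DZ18} found the form
$$
P_{16,5}= 864 A_1^3 A_2 + 3825 A_1 B_2^2 - 770 A_3 B_2 E_6 - 840 A_2 B_3 E_6 + 60 A_1 B_4 E_6 + 21 A_5 E_6^2 .
$$
Sun and Wang \cite[Theorem 1.1]{SW21} proved that $P_{16,5}/E_4$ is a holomorphic Jacobi form and that every weak Jacobi form of index $t$ has a unique expression
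\begin{equation}\label{eq:SW}
\frac{\sum_{j=0}^{[t/5]} P_j E_4^j P_{16,5}^{[t/5]-j}}{\Delta^{N_t}E_4^{[t/5]}},\qquad P_j\in\cR,
\end{equation}
in which $P_j$ is free of $E_4$ for $j<[t/5]$. Here $N_t=[5t/6]$, except that it is one less when $t\equiv5 \bmod 6$. Their exponents are sharp for the module of all weak forms.

The forms that motivated this theorem behave much better. The refined free energies $F_{(j,g,t)}$ of $t$ $E$-strings are the refined topological string amplitudes of the local half K3 surface. The scaled series
$$
\tF_{(j,g,t)}=(\eta^{12}/\sqrt q)^t F_{(j,g,t)}
$$
are expected to be quasi holomorphic Jacobi forms. In the computations of \cite{HKP13,DZ18} they lie in $\cR[E_2]$ up to a power of $E_4$, with no $\Delta$ in the denominator. This modular ansatz is not explained by \eqref{eq:SW}.

Sakai has since embedded the ring of weak forms into the ring generated by the coefficients of the Seiberg--Witten curve \cite{Sak22}, and identified it with the joint covariants of a binary quartic and a binary sextic \cite{Sak24}. As far as we know, \eqref{eq:SW} has remained the best general bound for the denominators of holomorphic forms and of free energies. We determine both. For $t\geq1$ and even $k$ put
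$$
H_t=\begin{cases}[5t/12]-1,& t=3,5,\\ [5t/12],&\text{otherwise},\end{cases}
\qquad
e_{k,t}=\begin{cases}[t/5]-1,& t\equiv0\bmod 5,\ k\not\equiv0\bmod 6,\\
[t/5]-1,& t\equiv1\bmod 5,\ t>1,\ k\not\equiv4\bmod 6,\\
[t/5],&\text{otherwise}.\end{cases}
$$

\begin{theorem}\label{th:main}
Let $\varphi=\sum f(n,\ell)q^ne^{2\pi i(\ell,\mathfrak z)}$ be a $W(E_8)$-invariant weak Jacobi form of weight $k$ and index $t\geq1$. Let $w_4$ be the fundamental weight with $(w_4,w_4)=30$.
\begin{enumerate}
\item If $(\ell,w_4)/6-n\leq N$ whenever $f(n,\ell)\neq0$, then $\Delta^{[N]}E_4^{e_{k,t}}\varphi\in\cR$.
\item If $\varphi$ is a holomorphic Jacobi form, then $\Delta^{H_t}E_4^{e_{k,t}}\varphi\in\cR$.
\item Let $k\geq10$ be even. A modular form multiplies all $W(E_8)$-invariant holomorphic Jacobi forms of weight $k$ and index $t$ into $\cR$ if and only if it is divisible by $\Delta^{H_t}E_4^{e_{k,t}}$. The factor $\Delta^{H_t}$ is also necessary for $k=8$, and for $k=4,6$ when $12\mid t$.
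\end{enumerate}
\end{theorem}

Every weak form satisfies the hypothesis of (1) with $N=5t/6$. By (2) and (3), the module of all holomorphic forms of index $t$ has exact denominator $\Delta^{H_t}E_4^{[t/5]}$. For $k=4$ and $t=7,10,11$, assertion (2) gives $\Delta^2E_4$, $\Delta^4E_4$ and $\Delta^4E_4^2$. These are the denominators found by computer in \cite[Appendix II]{SW21}.

To treat the free energies we need a mathematical definition. We use the refined Gromov--Witten invariants of Brini and Schuler \cite{BS24}; see \eqref{eq:F}.

\begin{theorem}\label{th:E}
Let $j,g\geq0$ and $t\geq1$.
\begin{enumerate}
\item $\tF_{(j,g,t)}$ has weight $2(j+g)+6t-2$ and is a polynomial in $E_2$ whose coefficients are $W(E_8)$-invariant holomorphic Jacobi forms of index $t$.
\item $E_4^{[t/5]}\tF_{(j,g,t)}\in\cR[E_2]$.
\item For each $t$ there is a $g$ such that no smaller power of $E_4$ multiplies $\tF_{(0,g,t)}$ into $\cR[E_2]$.
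\end{enumerate}
\end{theorem}

The modularity in (1) is deduced from the theorem of Oberdieck and Pixton \cite{OP19} on the rational elliptic surface, and so is the refined anomaly equation of \cite{HKP13}. The new points are (2) and (3). The agreement of refined Gromov--Witten invariants with other definitions of the refinement is conjectural in general \cite{BS24}. However, our proof of (2) applies to any definition for which the series are quasi Jacobi forms, satisfy the anomaly equation, and are supported on effective curve classes.

The idea is to expand a form in monomials of the nine fundamental orbit sums of the affine Weyl group. The poles of these nine functions are controlled by one vertex $w_4/6$ of the fundamental alcove, and $5/12$ is half of its squared length.

In \S\ref{sec:pre} we set up this expansion. We prove Theorem \ref{th:main} in \S\ref{sec:proof} and Theorem \ref{th:E} in \S\ref{sec:E}. In \S\ref{sec:other} we show that the best exponent obtainable from any nine holomorphic generators is $[2t/7]$, and we list the weights that remain open.

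\section{Preliminaries}\label{sec:pre}
We number the simple roots $\alpha_i$ and the fundamental weights $w_i$ of $E_8$ as in Bourbaki, so that $w_8$ is the highest root. Put $w_0=0$, $t_0=1$, and $t_i=(w_i,w_8)$ for $i\geq1$. The last row of the following table defines integers $\nu_i$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&8\\ \hline
t_i&1&2&3&4&6&5&4&3&2\\
(w_i,w_i)&0&4&8&14&30&20&12&6&2\\
(w_i,w_4)&0&10&15&20&30&24&18&12&6\\
\nu_i&0&1&2&3&5&3&3&1&1
\end{array}
\end{equation}

All Jacobi forms below are $W(E_8)$-invariant, in the sense of \cite[Definition 2.1]{SW21}. A weak form of index $t$ has an expansion $\sum_{n\geq0}\sum_{\ell\in E_8}f(n,\ell)q^n\zeta^\ell$, where $\zeta^\ell=e^{2\pi i(\ell,\mathfrak z)}$. Put $D(n,\ell)=2nt-(\ell,\ell)$. A term is \emph{singular} if $D<0$ and \emph{isotropic} if $D=0$. A form is holomorphic if it has no singular term. We write $J^\w_{k,t}\supset J_{k,t}$ for the spaces of weak and holomorphic forms. For $t\geq 1$ and any real vector $p$ we have
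\begin{equation}\label{eq:square}
(\ell,p)-n=\frac{t\,(p,p)}2-\frac{|\ell-tp|^2+D(n,\ell)}{2t}.
\end{equation}
Besides \eqref{eq:SW} we use two facts from \cite[Propositions 5.1 and 6.4]{SW21}.
\begin{itemize}
\item[(i)] For even $k\geq6$ the number $\dim J^\w_{k,t}-\dim J_{k,t}$ depends only on $t$.
\item[(ii)] For $t\geq2$ the $M_*$-module $J^\w_{*,t}$ is generated in weights $\leq0$.
\end{itemize}

The form $A_1$ is the theta function of $E_8$. With the Hecke operators
$$
(\varphi|_kT_-(t))(\tau,\mathfrak z)=\frac1t\sum_{ad=t}\ \sum_{b\bmod d}a^k\varphi\Big(\frac{a\tau+b}d,a\mathfrak z\Big)
$$
we define
$$
X_t=A_1|_4T_-(t)\in J_{4,t},\qquad Y_t=(E_2A_1)|_6T_-(t)-tE_2X_t\in J_{6,t}.
$$
The function $Y_t$ is modular because it does not change when $E_2$ is replaced by $E_2-3/(\pi\operatorname{Im}\tau)$. Let $(n,\ell)$ be isotropic and let $s$ be the largest integer dividing $(n,\ell,t)$. The coefficients of $X_t$ and $Y_t$ at $(n,\ell)$ are respectively
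\begin{equation}\label{eq:coeff}
\sigma_3(s)\qquad\text{and}\qquad \sigma_5(s)-t\sigma_3(s).
\end{equation}
The form $X_t$ has only isotropic terms, and $A_5$ is a multiple of $X_5$.

For $t\geq1$ the affine Weyl group acts on the pairs $\lambda=(n,\ell)\in\ZZ\times E_8$ and preserves $D$. It is generated by the simple reflections $s_1,\dots,s_8$ and by
$$
s_0(n,\ell)=(n,\ell)+(t-(\ell,w_8))\,(1,w_8).
$$
The Fourier coefficients of a Jacobi form are constant on orbits. Each orbit contains exactly one \emph{reduced} pair, that is, a pair $(n,m)$ with $m=\sum m_iw_i$, $m_i\in\NN$ and $\sum_{i=0}^8m_it_i=t$. We write $\lambda'\preceq\lambda$ if $\lambda'-\lambda$ is an $\NN$-linear combination of $(1,w_8)$ and the $(0,-\alpha_i)$. This is the dominance order on affine weights, and we recall two standard properties \cite[Propositions 3.12 and 11.4]{Kac90}. Every pair in the orbit of a reduced $\lambda$ is $\preceq\lambda$. If $\lambda'\prec\lambda$ are both reduced, then $D(\lambda')>D(\lambda)$.

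Let $x_i$ be the sum of $q^n\zeta^\ell$ over the orbit of $(0,w_i)$ in index $t_i$. Then $x_0=A_1$, and the $q^0$-term of $x_i$ is the Weyl orbit sum of $w_i$. For reduced $\lambda=(n,m)$ put
$$
x^\lambda=q^n\prod_{i=0}^8x_i^{m_i}.
$$
The next lemma is the formal part of the Chevalley theorem for theta functions; compare \cite{Loo76,BS78}.

\begin{lemma}\label{lem:expand}
Let $\varphi=\sum f(n,\ell)q^n\zeta^\ell$ be an invariant formal series of index $t\geq 1$, with $n$ bounded below. Then $\varphi=\sum\hat f(\lambda)x^\lambda$ in a unique way, the sum being over reduced pairs.
\begin{enumerate}
\item If $\hat f(\lambda)\neq0$, then $f(\lambda')\neq0$ for some reduced $\lambda'\succeq\lambda$.
\item If $\varphi$ has no singular term, then $\hat f(\lambda)=0$ for $D(\lambda)<0$, and $\hat f(\lambda)=f(\lambda)$ for $D(\lambda)=0$.
\item If $D(\lambda)\geq0$, then $x^\lambda$ has no singular term.
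\end{enumerate}
\end{lemma}

\begin{proof}
The series $x^\lambda$ is invariant, its exponents are $\preceq\lambda$, and $\lambda$ occurs with coefficient one. This gives (3). Let $c(\lambda',\lambda)\geq0$ be the coefficient of $x^{\lambda'}$ at $\lambda$. The required expansion amounts to the unitriangular system
\begin{equation}\label{eq:tri}
f(\lambda)=\hat f(\lambda)+\sum_{\lambda'\succ\lambda}c(\lambda',\lambda)\hat f(\lambda').
\end{equation}
It has a unique solution with $n$ bounded below, since there are finitely many reduced pairs for each $n$. For (1), take $\lambda'\succeq\lambda$ maximal with $\hat f(\lambda')\neq0$. Assertion (2) follows from (1) and \eqref{eq:tri}.
\end{proof}

Thus the invariant series form the graded polynomial ring $\CC((q))[x_0,\dots,x_8]$, and those without negative powers of $q$ form $\CC[[q]][x_0,\dots,x_8]$. We will also use the following observation. If $p$ is dominant and $(p,w_8)\leq1$, then $(n,\ell)\mapsto(\ell,p)-n$ is non-decreasing with respect to $\preceq$.

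\section{The proof of Theorem \ref{th:main}}\label{sec:proof}
Write a non-zero weak form $\varphi$ as a polynomial in Sakai's forms. By \eqref{eq:SW} its coefficients are homogeneous elements of $M_*[\Delta^{-1},E_4^{-1}]$. Let $d(\varphi)$ and $e(\varphi)$ be the largest orders of pole of these coefficients along the primes $\Delta$ and $E_4$. Both numbers are additive on products. A modular form multiplies $\varphi$ into $\cR$ exactly when it is divisible by $\Delta^{\max(d(\varphi),0)}E_4^{\max(e(\varphi),0)}$.

The number $d(\varphi)$ is also the order of pole of the coefficients at $q=0$. In this form it extends to all invariant series, by the first assertion below. Put
\begin{gather*}
C=3A_2+5B_2-8A_1^2,\qquad U=4A_1^2-9A_2+5B_2,\\
V=6A_1^3-9A_1A_2+30A_1B_2-7A_3-20B_3.
\end{gather*}
The polynomials $A_1,C,U,V$ are algebraically independent.

\begin{lemma}\label{lem:x}
Sakai's forms freely generate $\CC((q))[x_0,\dots,x_8]$ over $\CC((q))$, and $d(x_i)\leq\nu_i$ for all $i$. Up to non-zero constants, the coefficients of $q^{-\nu_i}$ in $x_i$, as polynomials in Sakai's forms, are
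$$
x_0\colon A_1,\quad x_1\colon U,\quad x_2\colon V,\quad x_8\colon C,\quad x_3,x_6\colon C^2,\quad x_4\colon C^2(7C+6A_1^2).
$$
The coefficient of $B_6$ in $x_4$ has a pole of order exactly $3$ at $q=0$.
\end{lemma}

\begin{proof}
We use the coefficients $a_2,a_3,a_4,b_2,\dots,b_6$ of the Seiberg--Witten curve of Eguchi and Sakai \cite{ES02}. They are meromorphic Jacobi forms, of index given by the subscript, without negative powers of $q$. Their $q^0$-terms and their expressions in $\cR[\Delta^{-1},E_4^{-1}]$ are listed in \cite[\S2.3]{Sak22}.

Let $\cV_j$ be the part of index $j$ of $\CC[[q]][x_0,\dots,x_8]$, and let $\cV_j'$ be the submodule spanned by products of $x_i$ of smaller index. The listed $q^0$-terms give, modulo $\cV_j'+q\cV_j$,
\begin{equation}\label{eq:cong}
\begin{aligned}
a_2+4b_2&\equiv-\tfrac89x_1,& a_3&\equiv-2x_2,& a_4-3b_4&\equiv-3x_3,& b_5&\equiv-4x_5,\\
a_2-12b_2&\equiv48x_8,& a_3-12b_3&\equiv48x_7,& a_4-12b_4&\equiv48x_6,& b_6&\equiv-4x_4.
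\end{aligned}
\end{equation}
So $A_1$ and the $a_j,b_j$ generate $\CC[[q]][x_0,\dots,x_8]$. Hence Sakai's nine forms generate the polynomial ring in nine variables over $\CC((q))$, and they do so freely.

Setting $E_4=E_6=1$ and $\Delta=q$ in the listed expressions, we find $d(b_5)\leq3$ and the leading terms
\begin{gather*}
a_2\sim\frac{6(A_1^2-A_2)}q,\quad b_2\sim\frac{5(B_2-A_1^2)}{6q},\quad a_3\sim\frac V{9q^2},\quad b_3\sim\frac V{108q^2},\\
a_4\sim-\frac{C^2}{288q^3},\quad b_4\sim\frac{C^2}{1728q^3},\quad b_6\sim\frac{21C^3+18A_1^2C^2}{13436928\,q^5}.
\end{gather*}
By induction on $j=2,\dots,6$, the function $d$ is at most $0,1,2,3,4$ on $\cV_j'$ and at most $1,2,3,3,5$ on $\cV_j$. In particular $d(x_5)\leq3$. For $j\neq5$ the error terms in \eqref{eq:cong} do not affect the coefficient of the highest pole. This gives the stated leading coefficients, and it gives $d(x_7)\leq1$ because the double poles cancel in $a_3-12b_3$. Finally, the coefficient of $B_6$ in $b_6$ is $-\frac{40}9\Delta^{-3}$, and $x_4$ is a unit multiple of $b_6$ modulo $\cV_6'$.
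\end{proof}

\begin{lemma}\label{lem:bound}
A non-zero weak form satisfies $d(\varphi)\leq\max\{(\ell,w_4)/6-n: f(n,\ell)\neq0\}$. If $\varphi$ is holomorphic of index $t$, then $d(\varphi)\leq H_t$.
\end{lemma}

\begin{proof}
By \eqref{eq:table} we have $\nu_i\leq(w_i,w_4)/6$. Hence for reduced $\lambda=(n,m)$,
$$
d(x^\lambda)\leq\sum\nu_im_i-n\leq(m,w_4)/6-n.
$$
The last expression is non-decreasing for $\preceq$, so Lemma \ref{lem:expand} (1) proves the first assertion. For holomorphic $\varphi$, formula \eqref{eq:square} with $p=w_4/6$ then gives $d(\varphi)\leq[5t/12]$.

Call $\lambda$ \emph{critical} if $D(\lambda)\geq0$ and $\sum\nu_im_i-n=[5t/12]$. Only critical pairs contribute to a pole of order $[5t/12]$. Let $r=5t-12[5t/12]$. By \eqref{eq:square} and \eqref{eq:table}, a critical pair satisfies
$$
6\,|m-tw_4/6|^2+6D(\lambda)=t\,(r-8m_1-6m_2-4m_3-12m_5-12m_7).
$$
Thus $m_5=m_7=0$. The vectors $w_i-t_iw_4/6$ with $i\neq4$ are the fundamental weights of the root system obtained by deleting node $4$ from the affine diagram. Its components are the three chains $(0,8,7,6,5)$, $(1,3)$ and $(2)$. So the equation becomes
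\begin{multline}\label{eq:critical}
5m_0^2+8m_8^2+8m_6^2+8m_0m_8+4m_0m_6+8m_6m_8\\
+4(m_1^2+m_1m_3+m_3^2)+3m_2^2+6D(\lambda)=t\,(r-8m_1-6m_2-4m_3).
\end{multline}
For $t=3$ and $t=5$ it forces $m_1=m_2=m_3=0$. The right side is then $9$, respectively $5$, and the left side is at least $21$, respectively $17$. There is no critical pair in these two indices.
\end{proof}

\begin{lemma}\label{lem:sharp}
We have $d(X_{12s})=d(Y_{12s})=5s$ for $s\geq1$, $d(Y_4)=1$, and $d(X_t)=[5t/12]$ for $t=1,2,4,6,7,8,9,10,11,15,17$.
\end{lemma}

\begin{proof}
For $t=12s$ the only critical pair is $(5s,2sw_4)$, and it is isotropic. By Lemmas \ref{lem:expand} and \ref{lem:x} we need only check that the numbers \eqref{eq:coeff} are non-zero, that is, $\sigma_5(s)\neq12s\sigma_3(s)$. For $s\leq12$ the left side is smaller, as one sees divisor by divisor. For $s\geq15$ we have $\sigma_5(s)\geq s^5>12\zeta(3)s^4>12s\sigma_3(s)$. For $s=13,14$ the number $\sigma_5(s)$ is not divisible by $s$.

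The forms $X_1,X_2$ are multiples of $A_1,A_2$. In the other cases we must show that the leading coefficients of the critical monomials do not cancel. By Lemma \ref{lem:x}, such a coefficient is $U^{m_1}V^{m_2}$ times a non-zero polynomial in $A_1$ and $C$. It therefore suffices to consider one value of $(m_1,m_2)$. Table \ref{tab:critical} lists all solutions of \eqref{eq:critical} with that value.

\begin{table}[ht]
\caption{Critical monomials. Powers of $q$ are omitted.}\label{tab:critical}
\renewcommand\arraystretch{1.2}
$$
\begin{array}{|c|c|c|l|l|}
\hline
t&r&(m_1,m_2)&D=0&D>0\\ \hline
4&8&(0,1)&x_0x_2&\\
6&6&(0,0)&x_0^2x_6,\ x_3x_8&x_6x_8,\ x_4\\
7&11&(1,0)&x_0x_1x_6&\\
8&4&(0,0)&x_6^2&x_0^2x_4,\ x_4x_8\\
9&9&(0,1)&x_2x_6x_8&x_2x_4\\
10&2&(0,0)&&x_4x_6\\
11&7&(0,1)&x_2x_4x_8&\\
15&3&(0,0)&x_0x_4x_6^2,\ x_0^3x_4^2&x_0x_4^2x_8\\
17&1&(0,0)&x_0x_4^2x_6&\\ \hline
\end{array}
$$
\end{table}

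Let $t\neq6,10$. The first monomial in the row is isotropic, so it occurs in $X_t$ with non-zero coefficient. For $t=4$ it also occurs in $Y_4$, with coefficient $-3$. The other monomials in the row contain a higher power of $x_4$, so their leading coefficients contain a higher power of $7C+6A_1^2$. Hence there is no cancellation.

Let $t=10$ and $\lambda=(4,w_4+w_6)$. Then $D(\lambda)=2$ and $f(\lambda)=0$. Every $\lambda'$ that contributes to the sum in \eqref{eq:tri} is isotropic, so $\hat f(\lambda')>0$. The isotropic pair $(4,2w_5)$ does contribute, because $w_4+w_6=w_5+s_5(w_5)$. Thus $\hat f(\lambda)<0$.

Let $t=6$. By \eqref{eq:SW} the coefficient of $B_6$ in $X_6$ lies in $M_*[\Delta^{-1}]$, since $P_0$ has index one. It equals $\sum_{n\geq3}\hat f(n,w_4)q^n$ times the coefficient of $B_6$ in $x_4$, so it has no pole at $q=0$. Having weight $-2$, it vanishes. Thus $x_4$ does not occur in $X_6$. The monomials $x_3x_8$ and $x_6x_8$ contribute multiples of $C^3$, and these cannot cancel the term $A_1^2C^2$ coming from $x_0^2x_6$.
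\end{proof}

\begin{lemma}\label{lem:E4}
Every non-zero $\varphi\in J^\w_{k,t}$ satisfies $e(\varphi)\leq e_{k,t}$. If $k\geq10$ is even and $e_{k,t}>0$, then equality holds for some $\varphi\in J_{k,t}$.
\end{lemma}

\begin{proof}
We may assume $t\geq5$. The polynomial $P_0$ in \eqref{eq:SW} has index $t-5[t/5]$ and weight congruent to $k$ modulo $6$. If this index is $0$ or $1$, then $P_0$ is a multiple of $E_6^a$ or $E_6^aA_1$. So $P_0=0$ in the two exceptional cases in the definition of $e_{k,t}$. This proves the bound.

Put $e=e_{k,t}$. There is a monomial $M$ in Sakai's forms of index $t-5e$ and weight congruent to $k$ modulo $6$. Indeed, if $t-5e\leq1$ we take $1$ or $A_1$, and otherwise a power of $A_1$ times one of $A_1^2$, $A_2$, $B_2$. Let $\psi=(P_{16,5}/E_4)^eM$.

Write $\psi$ in terms of generators of non-positive weight, as in (ii). Modulo $E_4$ each coefficient is a constant times a power of $E_6$. Changing all these powers by the same amount, we obtain $\varphi\in J^\w_{k,t}$ with
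$$
E_6^a\varphi=E_6^b\psi+E_4\chi
$$
for some $a,b\geq0$ and some weak form $\chi$ of index $t$. Since $J_{k,t}\cap E_4J^\w_{k-4,t}=E_4J_{k-4,t}$ and $k-4\geq6$, fact (i) gives $J^\w_{k,t}=J_{k,t}+E_4J^\w_{k-4,t}$. We may therefore take $\varphi\in J_{k,t}$.

Multiply the displayed identity by $E_4^e$ and reduce modulo $E_4$ in $\cR[\Delta^{-1}]$. As $e+1\geq[t/5]$, formula \eqref{eq:SW} shows that $E_4^{e+1}\chi$ reduces to a multiple of $P_{16,5}^{e+1}$. But $E_4^e\psi=P_{16,5}^eM$ is not such a multiple. So $E_4^e\varphi$ has non-zero reduction and $e(\varphi)=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assertions (1) and (2) follow from Lemmas \ref{lem:bound} and \ref{lem:E4}.

(3) Lemma \ref{lem:E4} settles the power of $E_4$, and Lemma \ref{lem:sharp} covers $k=4,6$ with $12\mid t$. It remains to find holomorphic forms of weights $8$ and $10$ with $d=H_t$, since higher weights are reached by multiplying by $E_4$. For $t=3$ there is nothing to prove. For $t=5$ take $X_1X_4$ and $X_1Y_4$. Every other $t$ can be written as $12s+t'$ with $s\geq0$ and
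$$
t'\in\{0,1,2,4,6,7,8,9,10,11,15,17\}.
$$
Put $X_0=E_4$ and $Y_0=E_6$. By Lemma \ref{lem:sharp}, the forms $X_{12s}X_{t'}$ and $Y_{12s}X_{t'}$ have $d=5s+[5t'/12]=H_t$.
\end{proof}

\section{Refined free energies of $E$-strings}\label{sec:E}
Let $\pi\colon S\to\PP^1$ be the rational elliptic surface of a general pencil of cubics, with section $\mathsf b$ and fibre class $\fib=-K_S$. All fibres are irreducible. We write curve classes as $\beta=t\mathsf b+n\fib+\ell$, with $\ell$ in the lattice $E_8(-1)$ orthogonal to $\mathsf b$ and $\fib$. Then $\beta\cdot\fib=t$ and $\beta^2=D(n,\ell)-t^2$.

Let a torus act on the fibres of $\mathcal N=\cO\oplus\cO\oplus\cO(-1)$ over $\PP^1$ with weights $\epsilon_1$, $\epsilon_2$ and $\epsilon_3=-\epsilon_1-\epsilon_2$. The total space of $\pi^*\mathcal N$ is $K_S\times\CC^2$. Let $\rho$ and $\mu$ be the universal curve and the universal map over $\Mb_{h,r}(\PP^1,t)$. Let $\mathsf e$ be the equivariant Euler class of $-R\rho_*\mu^*\mathcal N$, or its pull-back to $\Mb_{h,r}(S,\beta)$. Following \cite{BS24}, we define for $t\geq1$
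\begin{equation}\label{eq:F}
F_t=\sum_{h\geq0}\sum_{n,\ell}q^n\zeta^\ell\int_{[\Mb_{h,0}(S,\beta)]^{\mathrm{vir}}}\mathsf e
=\sum_{j,g\geq0}(-\epsilon_1\epsilon_2)^{g-1}(\epsilon_1+\epsilon_2)^{2j}F_{(j,g,t)}.
\end{equation}
The virtual dimension $h-1+t$ is the rank of $R^1\rho_*\mu^*\cO(-1)$. So the genus $h$ part is $(\epsilon_1\epsilon_2)^{-1}$ times a symmetric form of degree $2h$ in $\epsilon_1,\epsilon_2$, and it gives the terms with $j+g=h$. We put $\tF_t=(\eta^{12}/\sqrt q)^tF_t$. These series are invariant under the affine Weyl group, which acts by monodromy and by translations by sections.

\begin{lemma}\label{lem:curves}
Let $p=w_4/6$ or $w_5/5$. The class of an irreducible curve on $S$ satisfies $D(n,\ell)\geq0$ and $n\geq(\ell,p)$. For $p=w_5/5$, the equality $n=(\ell,p)$ holds only for five pairwise disjoint sections, namely those with
\begin{equation}\label{eq:five}
\ell=0,\quad w_8,\quad w_8-\alpha_8,\quad w_8-\alpha_8-\alpha_7,\quad w_8-\alpha_8-\alpha_7-\alpha_6.
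\end{equation}
\end{lemma}

\begin{proof}
If $t=0$ the curve is a fibre and $(n,\ell)=(1,0)$. If $t\geq2$, adjunction gives $D\geq t^2+t-2\geq t^2$. Since $(p,p)<1$, formula \eqref{eq:square} yields $n>(\ell,p)$. If $t=1$ the curve is a section and $n=(\ell,\ell)/2$. For $(\ell,\ell)\geq4$ we have $(\ell,p)<|\ell|\leq n$. For a root we have $(\ell,p)\leq(w_8,p)=1$, and the roots with $(\ell,w_5)=5$ are those in \eqref{eq:five}. The sections given by $\ell$ and $\ell'$ have intersection number $|\ell-\ell'|^2/2-1$, which is zero for distinct vectors in \eqref{eq:five}.
\end{proof}

We now state the theorem of Oberdieck and Pixton. For $t>0$ or $2h-2+r>0$, and for $\gamma=(\gamma_1,\dots,\gamma_r)$ with $\gamma_i\in H^*(S)$, define series of homology classes on $\Mb_{h,r}(\PP^1,t)$ by
\begin{align*}
\cC(\gamma)&=\sum_{n,\ell}q^{n-t/2}\zeta^\ell\,\pi_*\Big([\Mb_{h,r}(S,\beta)]^{\mathrm{vir}}\cap\prod\ev_i^*\gamma_i\Big),\\
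\mathsf H(\gamma)&=\sum_\Gamma\xi_{\Gamma*}\,\mathrm{diag}^!\,\cC_\Gamma(\gamma,1,1)-2\sum_{i=1}^r\psi_i\cap\cC(\gamma_1,\dots,\pi^*\pi_*\gamma_i,\dots,\gamma_r).
\end{align*}
Here $\Gamma$ runs over the types of a node with ordered branches, and $\xi_\Gamma$ is the gluing map. The class $\cC_\Gamma$ is the product of the classes $\cC$ at the one or two vertices of $\Gamma$, and $\mathrm{diag}$ is the diagonal of $\PP^1$.

Let $\mathsf T$ be the anomaly derivation $\mathsf T_q$ on the ring of quasi Jacobi forms of \cite[\S1.3]{OP19}, extended by $\mathsf T\eta=0$. It acts as $-24\,\partial/\partial E_2$ on polynomials in $E_2$ with Jacobi form coefficients. The commutator $[\mathsf T,q\frac d{dq}]$ is multiplication by $-2k$ in weight $k$. We call a cohomology class $\alpha$ on $\Mb_{h,r}(\PP^1,t)$ \emph{admissible} if, for all $\gamma$, the series $\eta^{12t}\int\alpha\cap\cC(\gamma)$ is a sum of quasi Jacobi forms of index $t$ and
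$$
\mathsf T\int\alpha\cap\cC(\gamma)=\int\alpha\cap\mathsf H(\gamma).
$$
The two theorems of \cite[\S5.3]{OP19} state that the class $1$ and the pull-backs of tautological classes on $\Mb_{h,r}$ are admissible. We extend this to $\mathsf e$ by the usual reduction of Hodge integrals to descendants \cite{FP00,CG07}.

\begin{lemma}\label{lem:adm}
The class $\mathsf e$ is admissible.
\end{lemma}

\begin{proof}
Admissibility is preserved by linear combinations and by the following three operations.

(a) \emph{Multiplication by $\ev_i^*\pt$.} This replaces $\gamma_i$ by $\fib\gamma_i$, and multiplication by $\fib$ commutes with $\pi^*\pi_*$.

(b) \emph{Push-forward by the map $\ft$ that forgets the last marking.} We have $\cC(\gamma,1)=\ft^*\cC(\gamma)$, and we need the same for $\mathsf H$. Let $\iota_i$ be the $i$-th section of $\ft$. The boundary terms of $\mathsf H(\gamma,1)$ that are not pull-backs have a vertex of genus and degree zero carrying just the markings $i$ and $r+1$. Only $\beta=0$ contributes at such a vertex, because $\Mb_{0,0}(S,n\fib)$ has virtual dimension $-1$. These terms add up to $2\sum_i\iota_{i*}\cC(\dots,\pi^*\pi_*\gamma_i,\dots)$. They cancel the contribution of $\psi_i-\ft^*\psi_i=\iota_{i*}1$. Finally, $\pi^*\pi_*1=0$.

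(c) \emph{Push-forward by $\xi_\Gamma$ of a product of admissible classes at the vertices.} Regard all cycles as cycles on the product of the moduli spaces of the vertices. The splitting axiom gives $\xi_\Gamma^!\cC(\gamma)=\cC_\Gamma(\gamma,\delta)$, where $\delta$ is the diagonal class of $S$. Since $\mathsf T$ is a derivation, we must show that $\xi_\Gamma^!\mathsf H(\gamma)$ is obtained from $\cC_\Gamma(\gamma,\delta)$ by replacing $\cC$ with $\mathsf H$ at one vertex at a time. The $\psi$-terms at the original markings agree. The intersections of $\xi_\Gamma$ with boundary terms at a different node give the boundary terms at the vertices. The same node, with its two orderings, gives by excess intersection
$$
-2(\psi+\psi')\cap\cC_\Gamma(\gamma,1\otimes\fib+\fib\otimes1).
$$
This is the sum of the $\psi$-terms at the two new markings, because applying $\pi^*\pi_*$ to either factor of $\delta$ gives $1\otimes\fib+\fib\otimes1$.

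Next, $\alpha_0\prod\psi_i^{a_i}$ is admissible when $\alpha_0$ is $1$ or a pulled back tautological class. We use induction on $\sum a_i$. Suppose first that $2h-2+r>0$. Then $\psi_i$ is the pull-back of the class $\psi_i$ of $\Mb_{h,r}$, plus the boundary classes in which $i$ is the only marking on a genus zero vertex of positive degree. Substitute this for one factor $\psi_i$ and apply (c). If $2h-2+r\leq0$, then $t>0$ and
$$
\ft_*\Big(\ev_{r+1}^*\pt\prod_{i\leq r}\psi_i^{a_i}\Big)=t\prod_{i\leq r}\psi_i^{a_i}+\sum_{i:\,a_i>0}\ev_i^*\pt\ \psi_i^{a_i-1}\prod_{l\neq i}\psi_l^{a_l}.
$$
So (a) and (b) let us add markings until the first case applies.

Finally, consider products of classes $\psi_i$, $\ev_i^*\pt$ and $\mathrm{ch}_a(R\rho_*\mu^*L)$, where $L$ is $\cO$ or $\cO(-1)$. By Grothendieck--Riemann--Roch \cite{CG07}, each Chern character is a linear combination of monomials in $\psi$-classes and evaluation classes, and of their push-forwards by $\ft$ and the $\xi_\Gamma$. The complex $R\rho_*\mu^*L$ is compatible with $\ft^*$. Its pull-back by $\xi_\Gamma$ is the sum of the complexes at the vertices minus the fibre of $L$ at the node. The difference $\psi_i-\ft^*\psi_i$ is a boundary class. Hence the projection formula and (a)--(c) show, by induction on the number of Chern characters, that all these products are admissible. The class $\mathsf e$ is a linear combination of them.
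\end{proof}

The anomaly equation below was proposed in \cite{HST99} for $\epsilon_1+\epsilon_2=0$ and in \cite{HKP13} in general.

\begin{proposition}\label{prop:anomaly}
The series $\tF_{(j,g,t)}$ has weight $2(j+g)+6t-2$ and is a polynomial in $E_2$ whose coefficients are weak Jacobi forms of index $t$. Moreover,
\begin{equation}\label{eq:anomaly}
24\frac{\partial\tF_t}{\partial E_2}=\epsilon_1\epsilon_2\sum_{s=1}^{t-1}s(t-s)\tF_s\tF_{t-s}+\big(t(t+1)\epsilon_1\epsilon_2-t(\epsilon_1+\epsilon_2)^2\big)\tF_t.
\end{equation}
\end{proposition}

\begin{proof}
Let $I=\int\mathsf e\cap\cC(\emptyset)$ in genus $h$, and let $\mathsf w=\mathsf b+\fib/2$. Then $\beta\cdot\mathsf w=n-t/2$ and $\pi^*\pi_*\mathsf w=1$. The divisor and dilaton equations give
$$
\ft_*\cC(\mathsf w)=q\tfrac d{dq}\cC(\emptyset),\qquad \ft_*\mathsf H(\mathsf w)=q\tfrac d{dq}\mathsf H(\emptyset)-2(2h-2)\cC(\emptyset).
$$
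By Lemma \ref{lem:adm} we get $[\mathsf T,q\frac d{dq}]I=-2(2h-2)I$. So $I$ has pure weight $2h-2$; this is the weight argument of \cite[\S3]{OP19}. Since $I$ is invariant under the affine Weyl group, its non-holomorphic completion is a polynomial in $1/\operatorname{Im}\tau$ alone \cite[\S1.3]{OP19}. Rewriting it as a polynomial in $E_2-3/(\pi\operatorname{Im}\tau)$ proves the first assertion.

We now compute $\int\mathsf e\cap\mathsf H(\emptyset)$. The pull-back $\xi_\Gamma^*\mathsf e$ is the product of the classes $\mathsf e$ at the vertices and the Euler class $\epsilon_1\epsilon_2(\epsilon_3-\pt)$ of $\mathcal N$ at the node. So the two branches carry the insertion
$$
\epsilon_1\epsilon_2\big(\epsilon_3(1\otimes\fib+\fib\otimes1)-\fib\otimes\fib\big).
$$
At a vertex with $\beta\neq0$ or with genus at least two, an insertion $1$ gives zero and an insertion $\fib$ multiplies by the degree. The only other vertex has $\beta=0$ and genus one. Its moduli space is $\Mb_{1,1}\times S$, its virtual class is $c_2(S)-\lambda_1\fib$, and
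$$
\mathsf e=(1-\lambda_1/\epsilon_1)(1-\lambda_1/\epsilon_2)(1-\lambda_1/(\epsilon_3-\fib)).
$$
There the insertion $\fib$ gives zero and the insertion $1$ gives $-\frac12\sum_i\epsilon_i^{-1}$. Altogether
$$
\mathsf T\tF_t=-\epsilon_1\epsilon_2\Big(t^2\tF_t+\sum_{s=1}^{t-1}s(t-s)\tF_s\tF_{t-s}\Big)-t(\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_2\epsilon_3)\tF_t,
$$
which is \eqref{eq:anomaly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E}]
(1), (2) The inequalities
$$
n,t\geq0,\qquad 2nt\geq(\ell,\ell),\qquad 6n\geq(\ell,w_4)
$$
define a convex cone. The series supported in it form a $\CC[[q]]$-algebra. By Lemma \ref{lem:curves} the cone contains all effective classes, so this algebra contains every $\tF_{(j,g,t)}$. By \eqref{eq:anomaly} it also contains all their derivatives with respect to $E_2$. Write $\tF_{(j,g,t)}=\sum_iE_2^i\varphi_i$. Each $\varphi_i$ is a $\CC[E_2]$-linear combination of these derivatives, so it is supported in the cone. Hence $\varphi_i$ is holomorphic, and Theorem \ref{th:main} (1) applies to it with $N=0$.

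(3) Put $\epsilon_2=-\epsilon_1$ and $u=\epsilon_1\epsilon_2$, and write $\tF_t=\sum_gu^{g-1}\Psi_{g,t}$. By Mumford's relation the series $\Psi_{g,t}=\pm\tF_{(0,g,t)}$ are the scaled Gromov--Witten potentials of $K_S$. We first show that $\Psi_{1,5}\notin\cR[E_2]$.

Call a term $q^n\zeta^\ell$ \emph{extremal} if $n=(\ell,w_5)/5$. Let $y_1,\dots,y_5$ be the monomials $q^n\zeta^\ell$ of the sections \eqref{eq:five}. A stable map has connected image, so by Lemma \ref{lem:curves} the extremal part of $\Psi_{g,5}$ is $c_g\sum y_i^5$. Here $c_0=1/125$ and $c_1=1/60$ are the degree five multiple cover contributions of a $(-1,-1)$-curve \cite{FP00}.

The extremal terms in the orbit of a reduced extremal pair form its orbit under the $s_i$ with $i\neq5$. The reflections $s_0,s_8,s_7,s_6$ generate all permutations of the $y_i$, and $s_1,\dots,s_4$ fix them. Therefore the extremal parts of $x_0,qx_8,q^2x_7,q^3x_6,q^4x_5$ are the five elementary symmetric functions of the $y_i$. By Newton's identity, subtracting from $\Psi_{g,5}$ the series $5c_gq^4x_5$ and a polynomial in the other four leaves only terms with $n>(\ell,w_5)/5$. By Lemma \ref{lem:expand} (1), the coefficient of $x_5$ in $\Psi_{g,5}$ is thus $5c_gq^4+O(q^5)$.

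The pair $(2,w_5)$ is isotropic, so the coefficient of $x_5$ in $A_5$ has order exactly $2$. Let $\kappa_g$ be the coefficient of $A_5$ in $\Psi_{g,5}$. Then $\kappa_g=c\,c_gq^2+O(q^3)$, with $c\neq0$ independent of $g$. The products in \eqref{eq:anomaly} do not involve $A_5$, so
$$
\partial\kappa_0/\partial E_2=0,\qquad \partial\kappa_1/\partial E_2=\tfrac54\kappa_0.
$$
Suppose that $\Psi_{1,5}\in\cR[E_2]$. Then $\kappa_1-\frac54E_2\kappa_0$ is a modular form of weight $26$ which is $O(q^2)$, hence zero. This contradicts $c_1/c_0=25/12$.

For general $t$ define $Z_t$ by $\exp(\sum_{t\geq1}\tF_tQ^t)=\sum_{t\geq0}Z_tQ^t$. By (2), the coefficients of the Laurent series $E_4^{[t/5]}Z_t$ in $u$ lie in $\cR[E_2]$. Let $\overline Z_t$ be its reduction modulo $E_4$. We have just shown that $\overline Z_5\neq0$. Also $\overline Z_1\neq0$, because $\Psi_{0,1}=A_1$. Equation \eqref{eq:anomaly} becomes
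$$
24\,\partial\overline Z_t/\partial E_2=t(t+1)u\,\overline Z_t.
$$
Expand the logarithm. The reduction of $E_4^{[t/5]}\tF_t$ is a linear combination, with non-zero coefficients, of the products $\prod\overline Z_{l_i}$ over the partitions $t=\sum l_i$ with $\sum[l_i/5]=[t/5]$. Each product lies in the eigenspace of $24\,\partial/\partial E_2$ with eigenvalue $(t+\sum l_i^2)u$. All these partitions are coarsenings of the one with $[t/5]$ parts $5$ and all other parts $1$. So that partition alone minimizes $\sum l_i^2$. Its product is non-zero and cannot be cancelled. Hence the reduction of $E_4^{[t/5]}\Psi_{g,t}$ is non-zero for some $g$.
\end{proof}

\section{Other generators and open cases}\label{sec:other}
One may ask whether better generators would remove $\Delta$ for all holomorphic Jacobi forms. Let $G=(G_0,\dots,G_8)$ be holomorphic Jacobi forms of indices $t_0,\dots,t_8$ which generate $\CC((q))[x_0,\dots,x_8]$ over $\CC((q))$. Let $d_G(\varphi)$ be the largest order of pole at $q=0$ of the coefficients of $\varphi$ as a polynomial in $G$. Poles in $\HH$ are disregarded here.

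\begin{proposition}
For every such $G$ and every $t\geq1$ there is a holomorphic Jacobi form $\varphi$ of index $t$ with $d_G(\varphi)\geq[2t/7]$. There is a $G$ such that $d_G(\varphi)\leq[2t/7]$ for all $t$ and all holomorphic $\varphi$ of index $t$.
\end{proposition}

\begin{proof}
The series $a_j,b_j$ become weak Jacobi forms after multiplication by powers of $E_4$ \cite{Sak24}. Modulo $q^N$, any power series is congruent to a modular form of any sufficiently large even weight. So by \eqref{eq:cong} every element of $\cV_t$ is congruent modulo $q^N$ to a weak Jacobi form. If the element has no singular term and $N$ is large, then that form is holomorphic.

Elements of $\CC[[q]][G]$ have no singular terms. Hence $d_G(x_0)\geq0$, $d_G(x_8)\geq1$ and $d_G(x_2)\geq2$. By Lemma \ref{lem:expand} (3), the series $qx_8^2$ and $q^2x_2x_8^2$ have no singular terms. They have indices $4$ and $7$, and their values of $d_G$ are at least $1$ and $2$. A suitable product of these two series and $x_0$ has index $t$ and $d_G\geq[2t/7]$. Approximating it proves the first assertion.

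Let $(\nu_0',\dots,\nu_8')=(0,1,2,2,3,2,2,1,1)$. By \eqref{eq:table} the series $q^{\nu_i'}x_i$ have no singular terms. Choose $G_i$ congruent to them modulo a high power of $q$. Then the $q^{-\nu_i'}G_i$ generate $\CC[[q]][x_0,\dots,x_8]$, and $d_G(x_i)=\nu_i'$. For $p=(w_2+2w_8)/7$ the numbers $7(w_i,p)$ are $0,9,14,18,27,22,17,12,7$. Thus $\nu_i'\leq(w_i,p)$, $(p,w_8)=1$ and $(p,p)=4/7$. The first paragraph of the proof of Lemma \ref{lem:bound}, with $p$ in place of $w_4/6$, gives the second assertion.
\end{proof}

Theorem \ref{th:main} (3) does not cover the three lowest weights completely. We have not determined the exact power of $\Delta$ in weights $4$ and $6$ for general $t$ not divisible by $12$, nor the exact power of $E_4$ in weights $4$, $6$ and $8$. The bound of Theorem \ref{th:main} (2) holds there, but it is not always attained: the space $J_{4,5}$ is spanned by $A_5$, whereas $H_5=1$.

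\end{document}
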